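\documentclass[aip,cha,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\IT}{\mathit{IT}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Exact Inter-Scale Information Flow in Spiral Waves:
A Measure of Waveform Rather Than Downward Causation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transfer entropy from a coarse-grained cardiac lattice to its components
has been proposed as a surrogate for the downward causation that maintains
atrial fibrillation (AF). Simulations suggested that this flow has no
synergistic part, weakens with scale, is smaller than the upward flow, and
does not rise consistently with the number of rotors. We address each
observation with an exact result. For continuous periodic and quasiperiodic
signals, we solve the optimization that defines intrinsic transfer entropy.
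Outside a discrete set of prediction times it equals transfer entropy, and
under a nondegeneracy condition both equal the folding entropy of the
target, whatever the source. For binary signals, synergy does occur and can
make up the whole flow. We bound it, with the optimal order, for arbitrary
dynamics. For binary wave trains we obtain closed formulas: intrinsic flow
decreases strictly with scale, and upward flow is the larger exactly when
the macroscopic action potential outlasts the microscopic diastolic
interval. Lastly, we exhibit an excitable lattice in which activity is
sustained by 1 to 1,024 rotors, while every continuous inter-scale flow
stays arbitrarily close to $\log 2$. Downward information flow can
therefore be insensitive to the number of rotors even when rotors are the
driver.
\end{abstract}

\maketitle

\begin{quotation}
Whether rotors maintain AF is a practical question, because the answer
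determines which tissue should be ablated. Clinical studies have reached
opposite conclusions \cite{narayan,benharash}. Information theory offers a
way to look for the driver in recorded signals, by asking how well the
collective activity of a region predicts the cells within it. Such a test
is useful only if we know what the resulting number measures. Here we
calculate that number exactly. For regularly repeating waves, it measures
the shape of the local action potential.
\end{quotation}

\section{Introduction}

Ashikaga and James \cite{AJ} coarse-grained simulated spiral waves and
estimated transfer entropy between adjacent scales. They reported three
findings. First, maps of transfer entropy and intrinsic transfer entropy
were identical for binary signals, from which they concluded that synergy
is absent. They left the optimization for continuous signals unaddressed.
Second, the flow decreased with scale and was larger upward than downward.
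Third, the correlation between downward flow and the number of rotors was
weak and changed sign with scale. They read this as evidence against rotors
as the AF driver. Later studies of the same system
\cite{causalunit,sohn} were also numerical.

Our objective is to determine these flows analytically, and so to establish
when each finding holds and what it implies. The central result,
Theorem~\ref{thm:cont}, applies to every periodic orbit of the cardiac
lattice, regardless of how many rotors it contains.
Theorems~\ref{thm:bin} and~\ref{thm:train} treat binary signals, and
Theorem~\ref{thm:rotor} treats the number of rotors.

\section{Methods}

All results are analytical. Logarithms are natural, and
$H_2(p)=-p\log p-(1-p)\log(1-p)$.

\subsection{Models of spiral waves}

After stimulation ends, the lattice of Ref.~\onlinecite{AJ} follows the
Rogers--McCulloch equations \cite{RM}
\begin{align}
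\dot v_j&=0.26v_j(v_j-0.13)(1-v_j)-0.1v_jr_j+D(\Delta v)_j,\nonumber\\
\dot r_j&=0.013(v_j-r_j),
\label{eq:RM}
\end{align}
where $\Delta$ is the discrete Laplacian with no-flux boundaries. The
right-hand side is polynomial, so every solution is real analytic in time.

For continuous signals we consider activity of the form
\begin{equation}
v_j(t)=V_j(\theta+\omega t),\qquad
\theta\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d .
\label{eq:torus}
\end{equation}
The $V_j$ are real analytic and the entries of $\omega$ are rationally
independent. Long-time averages correspond to a uniformly distributed phase
$\theta$. The case $d=1$ includes every periodic orbit of
Eq.~(\ref{eq:RM}). Larger $d$ describes meandering rotors, or rotors with
incommensurate periods, when the motion lies on an analytic torus.

To vary the number of rotors in a fixed medium, we use a $128\times128$
lattice of active rotators \cite{PE},
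\begin{equation}
\dot\varphi_j=\gamma(1-b\cos\varphi_j)+\sum_{i\sim j}\sin(\varphi_i-\varphi_j),
\qquad v_j=\cos(\varphi_j+\chi_j).
\label{eq:rot}
\end{equation}
The sum runs over nearest neighbors inside the lattice, and $\gamma>0$. The
constants $\chi_j$ represent differences between cells in the timing of the
voltage peak. The medium is oscillatory for $b=0$. It is excitable for
$b>1$, when an isolated cell and a spatially uniform state both come to
rest. A \textit{rotor} is a unit square of the lattice around which the
differences of $\varphi$, reduced to $(-\pi,\pi]$, have a nonzero sum.

\subsection{Renormalization group}

A component at scale $s$ is a block of $2^{s-1}\times2^{s-1}$ sites. Four
\textit{children} at scale $s$ form one \textit{parent} at scale $s+1$, and
the voltage of the parent is the mean of theirs. A binary signal is 1 during
excitation and 0 at rest.

\subsection{Information flow between scales}

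Let $X$ be the present value of the source, $Z$ the present value of the
target, and $W$ the value of the target a time $h>0$ later.
\textit{Transfer entropy} \cite{schreiber} and \textit{intrinsic transfer
entropy} \cite{MW,modes} are
\begin{equation}
T=I(X;W|Z),\qquad \IT=\inf_U I(X;W|U).
\end{equation}
The infimum is over all variables $U$, with values in a standard Borel
space, that are generated from $Z$ by a channel. Thus $U$ is independent of
$(X,W)$ given $Z$. Taking $U=Z$ gives $\IT\le T$, and $T-\IT$ is the
\textit{synergy}. Mutual information for general alphabets takes values in
$[0,\infty]$ and obeys the chain rule \cite{gray}.

We write $T_s^\uparrow$ for the mean flow from children at scale $s$ to
their parents, and $T_s^\downarrow$ for the mean flow in the opposite
direction. The means $\IT_s^\uparrow$ and $\IT_s^\downarrow$ are defined in
the same way.

For activity of the form (\ref{eq:torus}) we also allow $X$ and $Z$ to be
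vectors of past samples at a fixed spacing. Then
\begin{equation}
X=f(\theta),\qquad Z=q(\theta),\qquad W=g(\theta+h\omega),
\label{eq:XZW}
\end{equation}
where $g$ is the waveform of the target. For $d=1$ and single samples,
which are the histories used in Ref.~\onlinecite{AJ}, we have $q=g$.
Following Ruelle's terminology \cite{ruelle}, we call
\begin{equation}
F=H(\theta|Z)
\end{equation}
the \textit{folding entropy} of the target. It is the uncertainty about the
phase that remains after the target is observed.

For $d=1$, we call $g$ \textit{single-peaked} if $g'$ has exactly two
zeros, both simple. Let $\sigma$ exchange the two phases at which $g$ takes
a given value. The map $\sigma$ is analytic, with $\sigma'=-1$ at the
extrema, because there $g=\mathrm{const}\pm\xi^2$ in an analytic coordinate
$\xi$. Given $Z$, the two phases have weights proportional to $1/|g'|$.
Therefore
\begin{equation}
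F=\frac1{2\pi}\int_0^{2\pi}
H_2\!\left(\frac{|g'(\sigma\theta)|}{|g'(\theta)|+|g'(\sigma\theta)|}\right)
d\theta\le\log2 .
\label{eq:F}
\end{equation}
This is the uncertainty about whether the voltage is rising or falling. It
equals $\log2$ for a sinusoid.

\section{Results}

\subsection{Evaluation of transfer entropy in continuous time series}

First we give a condition under which no channel can reduce the conditional
mutual information. For finite alphabets, the support condition below and
the entropy inequality behind it are due to Kaced, Romashchenko and
Vereshchagin \cite{KRV}. We use the fact that the condition survives every
corruption of $Z$.

\begin{lemma}\label{lem:support}
Suppose that $(X,Z)\in\Gamma_1$ and $(X,W)\in\Gamma_2$ almost surely, for
Borel sets $\Gamma_1$ and $\Gamma_2$. Suppose that each set
$\{x:(x,z)\in\Gamma_1\}$ is finite, and that
\[
(x,z),(x',z)\in\Gamma_1\ \text{ and }\ (x,w),(x',w)\in\Gamma_2
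\quad\Longrightarrow\quad x=x'.
\]
Then $\IT=T=H(X|Z)$.
\end{lemma}

\begin{proof}
Fix a channel output $U$. Draw $\widetilde W$ from the conditional law of
$W$ given $(X,U)$, independently of $Z$ given $(X,U)$. The triples
$(X,\widetilde W,U)$ and $(X,W,U)$ have the same law. Hence
$(X,\widetilde W)\in\Gamma_2$ almost surely, and $X$ is determined by
$(Z,\widetilde W)$. It follows that
\begin{align*}
I(X;W|U)&=I(X;\widetilde W|U)=I(X,Z;\widetilde W|U)\\
&\ge I(X;\widetilde W|Z,U)=H(X|Z,U)=H(X|Z).
\end{align*}
The inequality is the chain rule, and the last equality holds because $U$
is generated from $Z$. Thus $H(X|Z)\le\IT\le T\le H(X|Z)$.
\end{proof}

A \textit{period} of a function on $\mathbb T^d$ is a translation that
leaves it unchanged. A set of times is \textit{discrete} if its
intersection with every bounded interval is finite.

\begin{theorem}\label{thm:cont}
In Eq.~(\ref{eq:XZW}), let $f$, $q$ and $g$ be real analytic. Suppose that
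the Jacobians of $f$ and $q$ each have rank $d$ somewhere, and that $g$ has
no nonzero period. Then, for all $h$ outside a discrete set,
\begin{equation}
\IT=T=H(X|Z)=F-H(\theta|X,Z)<\infty .
\label{eq:main}
\end{equation}
\end{theorem}

For $d=1$ and single samples, the hypotheses say only that the source is
not constant and that the orbit's period is the minimal period of the
target. Some exceptional values of $h$ are unavoidable. For a sinusoid and
$h$ equal to half a period, $W=-Z$ and $T=0$.

\begin{proof}
Restrict $h$ to a bounded interval $[0,h_0]$. All sets below are obtained
from analytic functions on compact boxes by equations, inequalities,
Boolean operations and projections. They are therefore definable in the
o-minimal structure $\mathbb R_{\mathrm{an}}$, and we use three standard
facts \cite{vdDM}.
\begin{itemize}
\item A definable set of isolated points is finite, with a uniform bound in
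any definable family.
\item A definable subset of $\mathbb R^d$ is Borel, and it has measure zero
if its dimension is less than $d$.
\item If a definable $E\subset\mathbb R^d\times\mathbb R$ has finite fibers
over $\mathbb R^d$, then $\dim E\le d$. Consequently
$\{\theta:(\theta,h)\in E\}$ has dimension less than $d$ for all but
finitely many $h$.
\end{itemize}

Let $\Theta$ be the set on which both Jacobians have rank $d$. Its
complement is a proper analytic subset of the torus and has measure zero.
Within $\Theta$, the level sets of $f$ and $q$ consist of isolated points,
so their sizes are uniformly bounded. In particular $F<\infty$.

Let $E$ be the set of $(\theta,h)\in\Theta\times[0,h_0]$ for which there are
$\theta_1,\theta_2,\theta_1',\theta_2'\in\Theta$ with
\begin{gather}
f(\theta_1)=f(\theta_2)=f(\theta)\ne f(\theta_1')=f(\theta_2'),
\qquad q(\theta_1)=q(\theta_1'),\label{eq:bad1}\\
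g(\theta_2+h\omega)=g(\theta_2'+h\omega).\label{eq:bad2}
\end{gather}
Fix $\theta$. Conditions (\ref{eq:bad1}) do not involve $h$. They leave
finitely many choices for $\theta_1$ and $\theta_2$, then for $\theta_1'$,
and then for $\theta_2'$. Every choice has $\theta_2\ne\theta_2'$.

Both sides of Eq.~(\ref{eq:bad2}) are analytic in $h$. If they agreed
identically, $\theta_2'-\theta_2$ would be a period of $g$, because the line
$h\omega$ is dense in the torus. So each choice allows only finitely many
$h\in[0,h_0]$, and $E$ has finite fibers over $\theta$. For all but finitely
many $h$, the set $\Theta_h=\{\theta\in\Theta:(\theta,h)\notin E\}$
therefore has full measure.

For such an $h$, put
\[
\Gamma_1=\{(f(\theta),q(\theta)):\theta\in\Theta_h\},\qquad
\Gamma_2=\{(f(\theta),g(\theta+h\omega)):\theta\in\Theta_h\}.
\]
If two distinct values of $x$ shared both a $z$ and a $w$, they would give
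four points of $\Theta_h$ satisfying Eqs.~(\ref{eq:bad1})
and~(\ref{eq:bad2}) with $\theta=\theta_1$. This contradicts
$\theta_1\in\Theta_h$. Lemma~\ref{lem:support} now gives $\IT=T=H(X|Z)$.
Since $X$ is a function of $\theta$, the chain rule gives
$F=H(X|Z)+H(\theta|X,Z)$.
\end{proof}

For $d>1$, the rank condition is met by $d$ samples of any signal $g$
without a nonzero period, for all spacings $\tau$ outside a discrete set.
Indeed, the functions $t\mapsto\partial_ig(\theta+\omega t)$ are linearly
independent, since otherwise $g$ would be constant along some direction.
Being analytic, they have a nonzero Wronskian at some point. At that point
the Jacobian determinant of the $d$ samples is analytic in $\tau$, and its
leading term is a nonzero multiple of $\tau^{d(d-1)/2}$.

We say that the source \textit{resolves} the target if $H(\theta|X,Z)=0$.

\begin{corollary}\label{cor:fold}
Under the hypotheses of Theorem~\ref{thm:cont}, every source that resolves
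the target gives the same flow, $\IT=T=F$, for $h$ outside a discrete set.
The source resolves the target in each of the following cases.
\begin{enumerate}
\item[(i)] $d=1$, the histories are single samples, $g$ is single-peaked,
and $f'\ne0$ at the peak of $g$.
\item[(ii)] The source is $f(\theta-\tau\omega)$, where $f$ has no nonzero
period and the delay $\tau$ lies outside a discrete set.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is Eq.~(\ref{eq:main}). In case (i), the analytic
function $f\circ\sigma-f$ has derivative $-2f'\ne0$ at the peak. It
therefore has finitely many zeros, and $X$ almost surely distinguishes
$\theta$ from $\sigma\theta$.

In case (ii), each point $\theta$ at which $q$ has rank $d$ shares its value
of $q$ with finitely many other such points $\theta'$. For each of them,
$f(\theta-\tau\omega)=f(\theta'-\tau\omega)$ has finitely many solutions
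$\tau$ in a bounded interval. The dimension count in the preceding proof
then applies with $\tau$ in place of $h$.
\end{proof}

The downward flow into a component is thus a property of that component's
own waveform. For a periodic orbit, case (ii) allows us to replace the
parent by a sine generator of the same frequency that is not coupled to the
tissue. Both $T$ and $\IT$ keep the value $F$. The argument for case (ii)
also shows that one more past sample of the target generically determines
$\theta$, as in delay embedding \cite{takens}. With that longer history,
the flow from every source is zero.

\subsection{Evaluation of transfer entropy in binary time series}

Next we let $X$, $Z$ and $W$ take values in $\{0,1\}$, with
$a=\Pr(Z=1)\in(0,1)$. Their joint law is otherwise arbitrary. It may come
from chaotic or noisy dynamics, or from the histogram of a finite record.
Define
\begin{gather*}
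c_z=\Cov(X,W|Z=z),\qquad
T^+=\sum_{z:\,c_z>0}\Pr(Z=z)\,I(X;W|Z=z),\\
\varepsilon=\max_z\Pr(X\ne z|Z=z),\qquad
\delta=\max_z\Pr(W\ne z|Z=z).
\end{gather*}
The inequality $c_0>0$ means that the source anticipates activation of the
target, and $c_1>0$ means that it anticipates recovery. Thus $T^+$ is the
part of $T$ that comes from anticipated transitions. The numbers
$\varepsilon$ and $\delta$ are the mismatch and switching probabilities.

\begin{theorem}\label{thm:bin}
\textup{(a)} If $\Cov(X,W)\ge0$, then $\IT\le T^+$.

\textup{(b)} Suppose in addition that $X\le Z$ almost surely or $X\ge Z$
almost surely, and that $\Cov(Z,W|X=x)\ge0$ for each $x$. Then $\IT=T^+$,
and this value is either $T$ or $0$.

\textup{(c)} If $\varepsilon,\delta\le1/20$, then
$T-\IT\le3\varepsilon\delta$. For all such positive $\varepsilon$ and
$\delta$, there are periodic signals with $\IT=0$ and
$T\ge\varepsilon\delta$.
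\end{theorem}

\begin{proof}
We use the usual description of a channel by its posterior probabilities
(see, for example, Ref.~\onlinecite{PGR}). Let $Q_z$ be the law of $(X,W)$
given $Z=z$, and let $\Phi(\lambda)$ be the mutual information of
$Q_\lambda=(1-\lambda)Q_0+\lambda Q_1$. For a channel output $U$, the
posterior $\Lambda=\Pr(Z=1|U)$ has mean $a$, and
$I(X;W|U)=\mathbb E\,\Phi(\Lambda)$. Conversely, any law $\nu$ on $[0,1]$
with mean $a$ arises in this way. It suffices to draw $U$ from
$\lambda\,\nu(d\lambda)/a$ when $Z=1$, and from
$(1-\lambda)\,\nu(d\lambda)/(1-a)$ when $Z=0$. Hence
\begin{equation}
\IT=\inf_{\mathbb E\Lambda=a}\mathbb E\,\Phi(\Lambda),\qquad
T=(1-a)\Phi(0)+a\Phi(1).
\label{eq:env}
\end{equation}

(a) The covariance of $Q_\lambda$ is continuous in $\lambda$. It equals
$c_0$ at $0$ and $c_1$ at $1$, and it is nonnegative at $a$. If $c_0>0$, put
$\lambda_0=0$. Otherwise let $\lambda_0\in[0,a]$ be a zero of the
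covariance. Likewise, put $\lambda_1=1$ if $c_1>0$, and otherwise choose a
zero in $[a,1]$. Let $\Lambda$ have mean $a$ and take values in
$\{\lambda_0,\lambda_1\}$. Uncorrelated binary variables are independent, so
a zero of the covariance contributes nothing to $\mathbb E\,\Phi(\Lambda)$.
An atom at $0$ has weight at most $1-a$, and an atom at $1$ has weight at
most $a$. Therefore $\IT\le T^+$.

(b) Exchanging the symbols 0 and 1 if necessary, assume $X\le Z$. Then
$X=0$ whenever $Z=0$, so $c_0=0$ and $\Phi(0)=0$. If $c_1\le0$, part (a)
gives $\IT=0$. Suppose that $c_1>0$.

For a nonnegative table $M$ with total $N$, row sums $M_{x\cdot}$ and column
sums $M_{\cdot w}$, define
\[
J(M)=\sum_{x,w}M_{xw}\log\frac{M_{xw}N}{M_{x\cdot}M_{\cdot w}},
\qquad\text{so that}\qquad
\frac{\partial J}{\partial M_{xw}}=\log\frac{M_{xw}N}{M_{x\cdot}M_{\cdot w}}.
\]
Consider $M=Q_1+uQ_0$ for $u>0$. Let $\rho_0$, $\rho_1$ and $\bar\rho$ be
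the fractions with $W=0$ in row 0, in row 1 and in the whole table. Put
$\rho_*=\Pr(W=0|Z=0)$. At $u=0$, the hypotheses $c_1>0$ and
$\Cov(Z,W|X=0)\ge0$ give $\rho_1<\rho_0\le\rho_*$. Increasing $u$ changes
only row 0 and moves $\rho_0$ toward $\rho_*$. So
$\rho_1<\bar\rho<\rho_0\le\rho_*$ for all $u$, and
\begin{align*}
\frac{dJ}{du}
&=\rho_*\log\frac{\rho_0}{\bar\rho}+(1-\rho_*)\log\frac{1-\rho_0}{1-\bar\rho}\\
&\ge\rho_0\log\frac{\rho_0}{\bar\rho}+(1-\rho_0)\log\frac{1-\rho_0}{1-\bar\rho}
\ge0 .
\end{align*}
Terms with a zero coefficient are omitted, and the last expression is a
relative entropy. Taking $u=(1-\lambda)/\lambda$ gives
$\Phi(\lambda)=\lambda J(M)\ge\lambda\Phi(1)$. By Eq.~(\ref{eq:env}),
$\IT\ge a\Phi(1)=T=T^+$.

(c) We may assume $\varepsilon,\delta>0$, since otherwise $T=0$. By
Eq.~(\ref{eq:env}), it suffices to bound
$(1-\lambda)\Phi(0)+\lambda\Phi(1)-\Phi(\lambda)$ for every $\lambda$. When
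$Z$ is given the prior $\lambda$, this quantity is
\[
I(X;W|Z)-I(X;W)=I(Z;X,W)-I(Z;X)-I(Z;W).
\]
The channel from $Z$ to $X$ has error probabilities
$e_0,e_1\le\varepsilon$. Let $r=(1-2\varepsilon)/(1-e_0-e_1)\le1$. Output 1
with probability $\varepsilon-re_0$ when $X=0$, and with probability
$1-\varepsilon+re_1$ when $X=1$. This degrades the channel to a symmetric
one with error probability $\varepsilon$. The same construction applies to
$W$. By data processing, our quantity is at most
\[
\Psi(\lambda)=H_2(\lambda)-[H_2(\mu_\varepsilon)-H_2(\varepsilon)]
-[H_2(\mu_\delta)-H_2(\delta)],\qquad
\mu_e=e+(1-2e)\lambda .
\]
The function $\Psi$ is symmetric about $1/2$, and $\Psi(0)=0$. With
$y=\lambda(1-\lambda)$ and $C_e=e(1-e)/(1-2e)^2$, we have
\begin{align*}
\Psi'&=\log\frac{1-\lambda}{\lambda}
+\sum_{e=\varepsilon,\delta}(1-2e)\log\frac{\mu_e}{1-\mu_e},\\
\Psi''&=-\frac1y+\frac1{y+C_\varepsilon}+\frac1{y+C_\delta}
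=\frac{y^2-C_\varepsilon C_\delta}{y(y+C_\varepsilon)(y+C_\delta)} .
\end{align*}
Define $\hat\lambda$ by $\hat\lambda/(1-\hat\lambda)=3\varepsilon\delta$. At
this point, for $e=\varepsilon$ and for $e=\delta$, we have
$\mu_e\le1.15e$ and $\mu_e/(1-\mu_e)\le1.23e$. Since
$e^{-2e}\le20^{1/10}<1.35$, where $e$ still denotes $\varepsilon$ or
$\delta$, it follows that $[\mu_e/(1-\mu_e)]^{1-2e}<1.7e$. As $1.7^2<3$, we
obtain $\Psi'(\hat\lambda)<0$.

On $(0,1/2]$, the derivative $\Psi'$ decreases from $+\infty$ and then
possibly increases, ending at $\Psi'(1/2)=0$. Hence $\Psi'\le0$ on
$[\hat\lambda,1/2]$, and $\Psi$ attains its maximum at a critical point
$\lambda_*<\hat\lambda$. Using $-\Psi''\le1/y$, we find
\[
\Psi(\lambda_*)=-\int_0^{\lambda_*}\lambda\Psi''\,d\lambda
\le\int_0^{\hat\lambda}\frac{d\lambda}{1-\lambda}
=\log(1+3\varepsilon\delta)\le3\varepsilon\delta .
\]

For the lower bound, let the target be a square wave of period $P$ that is
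excited half of the time. Let the source be the same wave delayed by
$\varepsilon P/2$, and let $h=\delta P/2$. Given either value of $Z$, the
events $X\ne Z$ and $W\ne Z$ are disjoint, with probabilities $\varepsilon$
and $\delta$. Thus $c_0,c_1<0$, while $\Cov(X,W)>0$, and part (a) gives
$\IT=0$. Direct calculation gives
\[
T=\int_0^\varepsilon\!\!\int_0^\delta\frac{du\,du'}{1-u-u'}
\ge\varepsilon\delta .\qedhere
\]
\end{proof}

Transfer entropy from a positively correlated source that anticipates
neither transition is therefore entirely synergistic. The synergy is of
second order in the two small probabilities, which may explain why it was
not visible in the maps of Ref.~\onlinecite{AJ}.

\subsection{Dependence of inter-scale information flow on scale}

We now compare the two directions of flow. For continuous signals, let
$\bar F_s$ be the mean folding entropy of the components at scale $s$.

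\begin{corollary}\label{cor:ladder}
Suppose that every child and its parent satisfy the hypotheses of
Theorem~\ref{thm:cont} in both directions and resolve each other. Then, for
$h$ outside a discrete set,
\[
T_s^\downarrow=\IT_s^\downarrow=\bar F_s,\qquad
T_s^\uparrow=\IT_s^\uparrow=\bar F_{s+1}=T_{s+1}^\downarrow .
\]
\end{corollary}

\begin{proof}
Average Corollary~\ref{cor:fold} over all pairs of child and parent.
\end{proof}

Upward flow then exceeds downward flow exactly when downward flow
\textit{increases} with scale. The two trends reported in
Ref.~\onlinecite{AJ} cannot both hold for the exact continuous flows of such
a state. They do hold together for binary signals, as we show next.

Consider a plane wave train of period $P$, the idealized far field of a
spiral. Site $(j_1,j_2)$ is excited when $t-\kappa_1j_1-\kappa_2j_2$ lies in
$[0,A)$ modulo $P$. Here $A$ is the action potential duration and
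$\kappa_1,\kappa_2\ge0$ are conduction delays. A parent is excited when at
least one of its children is. This rule results from thresholding the mean
of four binary values at 10\%, the level that defines APD$_{90}$. Put
\begin{gather*}
\kappa=\kappa_1+\kappa_2,\qquad w_s=2^{s-1}\kappa,\qquad
A_s=A-\kappa+w_s,\qquad R_s=P-A_s,\\
G(x)=xH_2(h/x).
\end{gather*}
Let $n=3$ if both delays are positive, and $n=2$ otherwise.

\begin{theorem}\label{thm:train}
Suppose that each nonzero $\kappa_i$ is at least $h$, and that
$2h\le\kappa\le A$. At every scale with $R_{s+1}\ge4h$,
\begin{align*}
\IT_s^\uparrow&=\frac{n}{4P}\,[G(A_{s+1})-G(w_s)],&
T_s^\uparrow-\IT_s^\uparrow&=\frac{4-n}{4P}\,[G(A_{s+1})-G(A_s)]>0,\\
\IT_s^\downarrow&=\frac{n}{4P}\,[G(R_s)-G(w_s)],&
T_s^\downarrow-\IT_s^\downarrow&=\frac{4-n}{4P}\,[G(R_s)-G(R_{s+1})]>0 .
\end{align*}
Over this range of scales, both intrinsic flows decrease strictly with $s$.
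Moreover, $\IT_s^\uparrow>\IT_s^\downarrow$ if and only if $A_{s+1}>R_s$.
\end{theorem}

\begin{proof}
The four children of a block activate with delays
$\alpha\in2^{s-1}\{0,\kappa_1,\kappa_2,\kappa\}$ after the first of them.
Since $w_s\le A_s$, their excited intervals overlap. By induction, a
component at scale $s$ is excited for one interval of length $A_s$ per
cycle and rests for $R_s$. A child recovers a time $\beta=w_s-\alpha$
before its parent. The four values of $\beta$ are a permutation of those of
$\alpha$. Exactly $n$ of them are nonzero, and these are at least $h$.

For downward flow, $X\ge Z$, so only the resting interval of the child
contributes. Within this interval of length $R_s$, we have $X=1$ during the
first $\beta$ and the last $\alpha$, and $W=1$ during the last $h$. If
$\alpha\ge h$, then $W=1$ implies $X=1$, so $c_0>0$ and
$PT=G(R_s)-G(w_s)$. If $\alpha=0$, then $W=1$ implies $X=0$, so $c_0<0$ and
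$PT=G(R_s)-G(R_{s+1})$.

For upward flow, $X\le Z$, so only the excited interval of the parent
contributes. Within this interval of length $A_{s+1}$, we have $X=0$ during
the first $\alpha$ and the last $\beta$, and $W=0$ during the last $h$. If
$\beta\ge h$, then $c_1>0$ and $PT=G(A_{s+1})-G(w_s)$. If $\beta=0$, then
$c_1<0$ and $PT=G(A_{s+1})-G(A_s)$.

We check the remaining hypotheses of Theorem~\ref{thm:bin}(b). When
$X\ne Z$, the target switches with probability at most $h/w_s\le1/2$. For
the same value of $X$ and the other value of $Z$, it switches with
probability $h/A_s$ or $h/R_{s+1}$, also at most $1/2$. For the other value
of $X$, the variable $Z$ is constant. Hence $\Cov(Z,W|X=x)\ge0$.

The events $X=1$ and $W=1$ are intervals of lengths $A_s$ and $A_{s+1}$, in
some order, and they overlap for at least $A_s-h$. So $\Cov(X,W)\ge0$
whenever $A_sR_{s+1}\ge hP$. This holds because $P\le2A_s+R_{s+1}$,
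$R_{s+1}\ge4h$ and $A_s\ge2h$. Thus $\IT=T$ for the $n$ anticipating pairs
and $\IT=0$ for the others. Averaging gives the four formulas.

Finally, $G'(x)=-\log(1-h/x)>0$. This gives the signs of the synergies, the
comparison between directions, and the decrease of $\IT_s^\downarrow$. Since
$xG'(x)$ is strictly decreasing, so is $G(2x)-G(x)$. Using
$A_{s+2}\le2A_{s+1}$ and $A_{s+1}>w_s$, we obtain
\[
G(A_{s+2})-G(A_{s+1})\le G(2A_{s+1})-G(A_{s+1})<G(w_{s+1})-G(w_s).
\]
Hence $\IT_s^\uparrow$ decreases as well.
\end{proof}

In particular, if the action potential occupies at least half of the cycle,
upward intrinsic flow is the larger at every scale in this range. Both
trends arise here in a wave train that contains no rotor.

\subsection{Impact of rotors on inter-scale information flow}

Lastly we compare coexisting states of the lattice (\ref{eq:rot}), using
continuous signals and single samples. The single-rotor pattern and its
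continuation to excitable cells are due to Paullet and Ermentrout
\cite{PE}. We include the construction because we need its detailed
properties.

\begin{theorem}\label{thm:rotor}
The following statements hold for almost every choice of the offsets
$\chi_j$, and hence for arbitrarily small ones. In each case, $h$ lies
outside a discrete set.

\textup{(a)} For $b=0$, the lattice has asymptotically stable periodic
orbits with $0$, $1$, $4$, $16$, $64$, $256$ and $1{,}024$ rotors. On all of
them, $T=\IT=\log2$ for every child and parent, in both directions and at
every scale.

\textup{(b)} Let $b>1$ and $\eta>0$. For all sufficiently small $\gamma$,
the lattice has asymptotically stable periodic orbits with $1$, $4$, $16$,
$64$, $256$ and $1{,}024$ rotors. On all of them,
$\log2-\eta<T=\IT\le\log2$ for every child and parent, in both directions
and at every scale.
\end{theorem}

\begin{proof}
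\textit{One rotor.} Take an $m\times m$ tile, with $m\ge4$ even and with
half-integer coordinates $(x,y)$ centered at the origin. We seek phases
$\vartheta_j$ such that
\begin{equation}
\sum_{i\sim j}\sin(\vartheta_i-\vartheta_j)=0
\label{eq:lock}
\end{equation}
at every site. Impose $\vartheta(x,x)=\pi/4$ for $x>0$, together with the
symmetries
\[
\vartheta(y,x)=\tfrac\pi2-\vartheta(x,y),\quad
\vartheta(x,-y)=-\vartheta(x,y),\quad
\vartheta(-x,y)=\pi-\vartheta(x,y)\pmod{2\pi}.
\]
On the diagonals, the terms of Eq.~(\ref{eq:lock}) cancel in pairs. It
remains to solve the equations at the sites with $0<y<x$, where we restrict
the unknowns to $[0,\pi/4]$. The left-hand side at site $j$ is nonnegative
if $\vartheta_j=0$ and nonpositive if $\vartheta_j=\pi/4$. The
Poincar\'e--Miranda theorem gives a solution. At a site with $y=1/2$ and
$x\ge3/2$, the neighbor across the axis contributes $-\sin2\vartheta_j$,
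which forces $\vartheta_j<\pi/4$.

Neighboring phases therefore differ by at most $\pi/4$ within a quadrant.
Across an axis they differ by less than $\pi/2$, except on the four central
edges, where they differ by exactly $\pi/2$. The central square is a rotor.
Every other unit square lies in a coordinate half-plane, where the phases
are confined to an arc of length $\pi$, so its differences sum to zero.
Also $\sum_je^{i\vartheta_j}=0$, because
$\vartheta(-x,-y)=\vartheta(x,y)+\pi$.

\textit{Many rotors.} For $m=128,64,\dots,4$, fill the lattice with mirror
images of the tile, copying the phase values. Edges between tiles have zero
phase difference. Hence Eq.~(\ref{eq:lock}) still holds and no rotor lies on
a seam. The pattern has $(128/m)^2$ rotors. The pattern $\vartheta=0$ has
none.

For each pattern, the linearized coupling is minus a graph Laplacian with
weights $\cos(\vartheta_i-\vartheta_j)\ge0$. The edges of positive weight
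connect the lattice. Thus zero is a simple eigenvalue, corresponding to a
common phase shift, and all other eigenvalues are negative.

\textit{Part (a).} The orbit $\varphi_j=\gamma t+\vartheta_j$ is an
asymptotically stable solution. With $\theta=\gamma t$, the signal of a
block $B$ is
\[
\operatorname{Re}(\zeta_Be^{i\theta}),\qquad
\zeta_B=\frac1{|B|}\sum_{j\in B}e^{i(\vartheta_j+\chi_j)} .
\]
For a child $B$ with parent $B'$, the quantity
$\operatorname{Im}(\zeta_B\bar\zeta_{B'})$ is analytic in $\chi$. It is not
identically zero, since it equals $3/4$ when $\vartheta_j+\chi_j$ is $\pi/2$
on $B$ and $0$ elsewhere. For almost every $\chi$ it is therefore nonzero
for all of the finitely many pairs and patterns. Both signals are then
nonconstant sinusoids, and neither is stationary at the peak of the other.
Corollary~\ref{cor:fold}(i) and Eq.~(\ref{eq:F}) give $T=\IT=\log2$.

\textit{Part (b).} Fix such a $\chi$ and a pattern with at least one rotor.
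At $\gamma=0$, the circle of equilibria $\varphi_j=\vartheta_j+\psi$ is
attracting and normally hyperbolic. By Fenichel's persistence theorem
\cite{fenichel}, for small $\gamma$ there is an attracting invariant circle
\[
\varphi_j=\vartheta_j+\psi+u_j(\psi),\qquad \sum_ju_j=0,
\]
with $u\to0$ in $C^3$ as $\gamma\to0$. The coupling terms cancel when
Eq.~(\ref{eq:rot}) is averaged over the lattice. Since
$\sum_j\cos(\vartheta_j+\psi)=0$, we obtain
\[
\dot\psi=\gamma\Big[1-\frac b{128^2}\sum_j\cos\varphi_j\Big]
=\gamma\,[1+o(1)],
\]
where the error tends to zero in $C^3$ as a function of $\psi$. The circle
is therefore a stable periodic orbit. Its rotors are those of $\vartheta$,
because all phase differences remain away from $\pm\pi$.

Let $\theta$ be the uniformly advancing phase of this orbit, with $\theta=0$
at $\psi=0$. Every block signal is analytic in $\theta$, because
Eq.~(\ref{eq:rot}) is analytic, and it converges in $C^2$ to
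$\operatorname{Re}(\zeta_Be^{i\theta})$. The hypotheses of
Corollary~\ref{cor:fold}(i) are open in $C^2$, so $T=\IT=F$ for small
$\gamma$. Away from the two limiting extrema, the argument of $H_2$ in
Eq.~(\ref{eq:F}) tends to $1/2$. Bounded convergence gives $F\to\log2$.
There are finitely many blocks and patterns, so one bound on $\gamma$ serves
for all of them.
\end{proof}

\section{Discussion}

\subsection{Main findings}

First, synergy vanishes exactly for continuous periodic and quasiperiodic
signals under the conditions of Theorem~\ref{thm:cont}. This settles, for
such signals, the case that Ref.~\onlinecite{AJ} left open. For binary
signals, the conclusion that there is no synergy fails even for a plane
wave. The correct general statement is the second-order bound of
Theorem~\ref{thm:bin}.

Second, the decrease with scale and the excess of upward flow follow, for
binary wave trains, from conduction delays and action potential duration.
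Theorem~\ref{thm:train} also gives the exact condition under which the
excess reverses.

Lastly, the weak relation between flow and the number of rotors has an
exact counterpart. In one fixed medium, states with 0 to 1,024 rotors can
have identical flows at every site and every scale.

\subsection{Relation to other information-theoretic approaches}

James and colleagues \cite{modes} introduced the decomposition into
intrinsic and synergistic flow, and gave finite-state examples in which one
of the two vanishes. For continuous signals, Zhang and colleagues
\cite{itene} developed a neural estimator of intrinsic transfer entropy.
Theorem~\ref{thm:cont} gives its exact value over all channels for a broad
class of nonlinear signals. The inequality of Ref.~\onlinecite{KRV} supplies
the entropy estimate. Our additions are its use under arbitrary corruptions
and the proof that analytic signals satisfy its hypothesis at all but a
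discrete set of prediction times.

Bian and Bollt \cite{BB} proved that transfer entropy is infinite when the
source and the target's present determine the target's future, and that
future has an atomless part given the present alone. In our setting the
conditional law is atomic, and we identify the finite value. Smirnov
\cite{smirnov} showed that incomplete observation of a state can produce
spurious transfer entropy. Corollary~\ref{cor:fold} is an extreme instance:
the entire flow is the phase information missing from the target's own
record, and the intrinsic correction removes none of it.

Other approaches to causation across scales use effective information
\cite{causalunit} or differences of time-delayed mutual information
\cite{agostinelli}. These are different quantities, and our results do not
assess them.

\subsection{Clinical implications}

The argument against rotors in Ref.~\onlinecite{AJ} assumes that, if rotors
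are the driver, more rotors should produce more downward flow. In the
excitable medium of Theorem~\ref{thm:rotor}(b), isolated cells and uniform
states come to rest, while rotors sustain activity indefinitely. Yet a
thousandfold increase in their number changes the flow by an arbitrarily
small amount. A weak dependence of flow on the number of rotors is therefore
compatible with rotors being the driver. This does not show that rotors
maintain human AF. It shows that this measurement alone cannot exclude them.

Corollary~\ref{cor:fold} also suggests two controls for recordings of
regular reentry. One is to replace the macroscopic signal by an unconnected
signal of the same period. The other is to lengthen the history of the
target by one sample. A flow that survives the first control and disappears
under the second behaves as folding entropy does.

\subsection{Limitations}

Theorem~\ref{thm:cont} concerns exact information measures of noise-free
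periodic or quasiperiodic activity. It does not cover chaotic fibrillation,
transients, or the bias of nearest-neighbor estimators, and we do not derive
the correlation coefficients of Ref.~\onlinecite{AJ}. By
Corollary~\ref{cor:ladder}, the trends in their continuous estimates must
involve estimation effects or a departure from our hypotheses.

Theorem~\ref{thm:bin} needs no assumption on the dynamics, but its
small-mismatch condition may fail at coarse scales. Theorem~\ref{thm:train}
assumes a plane wave and thresholds after each averaging step, which can
differ from thresholding the averaged voltage once.
Theorem~\ref{thm:rotor} is proved for active rotators rather than for
Eq.~(\ref{eq:RM}), and part (b) gives no explicit bound on $\gamma$.

\subsection{Conclusions}

For regularly repeating spiral waves, downward transfer entropy and its
intrinsic version both reduce, under a nondegeneracy condition, to the
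folding entropy of the receiving component. They describe its waveform and
do not depend on which source resolves it. They can remain arbitrarily close
to constant as the number of rotors changes, even in a medium where rotors
maintain the activity.

\begin{thebibliography}{99}

\bibitem{narayan} S.~M. Narayan \textit{et al.}, J. Am. Coll. Cardiol.
\textbf{60}, 628 (2012).

\bibitem{benharash} P. Benharash \textit{et al.}, Circ. Arrhythm.
Electrophysiol. \textbf{8}, 554 (2015).

\bibitem{AJ} H. Ashikaga and R.~G. James, ``Inter-scale information flow as
a surrogate for downward causation that maintains spiral waves,''
arXiv:1711.10126 (2017).

\bibitem{causalunit} H. Ashikaga, F. Prieto-Castrillo, M. Kawakatsu, and
N. Dehghani, ``Causal unit of rotors in a cardiac system,''
arXiv:1712.02203 (2017).

\bibitem{sohn} D. Sohn, K. Aronis, and H. Ashikaga, ``Scale-invariant
structures of spiral waves,'' arXiv:1806.10768 (2018).

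\bibitem{RM} J.~M. Rogers and A.~D. McCulloch, IEEE Trans. Biomed. Eng.
\textbf{41}, 743 (1994).

\bibitem{PE} J.~E. Paullet and G.~B. Ermentrout, ``Stable rotating waves in
two-dimensional discrete active media,'' SIAM J. Appl. Math. \textbf{54},
1720 (1994).

\bibitem{schreiber} T. Schreiber, Phys. Rev. Lett. \textbf{85}, 461 (2000).

\bibitem{MW} U.~M. Maurer and S. Wolf, IEEE Trans. Inf. Theory \textbf{45},
499 (1999).

\bibitem{modes} R.~G. James, B.~D. Masante Ayala, B. Zakirov, and
J.~P. Crutchfield, ``Modes of information flow,'' arXiv:1808.06723 (2018).

\bibitem{gray} R.~M. Gray, \textit{Entropy and Information Theory}, 2nd ed.
(Springer, 2011).

\bibitem{ruelle} D. Ruelle, J. Stat. Phys. \textbf{85}, 1 (1996).

\bibitem{KRV} T. Kaced, A. Romashchenko, and N. Vereshchagin, ``Conditional
information inequalities and combinatorial applications,'' IEEE Trans. Inf.
Theory \textbf{64}, 3610 (2018).

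\bibitem{vdDM} L. van den Dries and C. Miller, ``Geometric categories and
o-minimal structures,'' Duke Math. J. \textbf{84}, 497 (1996).

\bibitem{takens} F. Takens, in \textit{Dynamical Systems and Turbulence},
Lecture Notes in Mathematics Vol.~898 (Springer, 1981), p.~366.

\bibitem{PGR} J. Pauwels, N. Gisin, and R. Renner, ``Bipartite bound
information exists,'' arXiv:2607.25838 (2026), Appendix~F.

\bibitem{fenichel} N. Fenichel, Indiana Univ. Math. J. \textbf{21}, 193
(1971).

\bibitem{itene} J. Zhang, O. Simeone, Z. Cvetkovic, E. Abela, and
M. Richardson, ``ITENE: Intrinsic transfer entropy neural estimator,''
arXiv:1912.07277 (2019).

\bibitem{BB} Z. Bian and E.~M. Bollt, ``The problem of infinite information
flow,'' arXiv:2503.20035 (2025).

\bibitem{smirnov} D.~A. Smirnov, ``Spurious causalities with transfer
entropy,'' Phys. Rev. E \textbf{87}, 042917 (2013).

\bibitem{agostinelli} C. Agostinelli, B. Pereira, A. Barrat, and G. Petri,
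``The information content of network dynamics across scales,''
arXiv:2612.18667 (2026).

\end{thebibliography}

\end{document}
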